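\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\large\bf #1}\end{center}\medskip}

\begin{document}

\begin{center}
{\bf\large ON WEAKLY LOCALIZED PERTURBATIONS OF THE SCHR\"ODINGER OPERATOR ON THE AXIS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}
\begin{quote}
{\small We determine exactly how fast a small non-self-adjoint perturbation of $-d^2/dx^2$ must decay for at most one eigenvalue to emerge from zero. The localizing weight must have a finite second moment for general operators, and a finite first moment for complex potentials. Under these conditions we give an existence criterion and the asymptotics of the eigenvalue. When they fail, a fixed perturbation can produce infinitely many eigenvalues at arbitrarily small coupling. We also find the sharp rate, with its constant, at which all other eigenvalues escape to infinity.}
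\end{quote}

\sect{1.~Introduction}

The weakly coupled eigenvalue of $-d^2/dx^2-\e V$ with real $V$ was described by Simon [1] when $|V|$ has a finite second moment, and by Klaus [2] when it has a finite first moment; see also [3]. Gadyl'shin [4] replaced $V$ by an arbitrary, not necessarily symmetric, second-order operator $\cL_\e$ localized on a bounded interval. He proved that at most one eigenvalue emerges from zero, gave a criterion for its existence, and showed that any other eigenvalues tend to infinity as $\e\to0$.

Borisov and Gadyl'shin [5] carried this over to periodic operators and gave an example of an embedded eigenvalue. Borisov, Zezyulin and Znojil [6] treated exponentially localized abstract perturbations in a multidimensional setting. These works continue the resolvent through the continuous spectrum, which is in general impossible for power decay. For complex potentials, the strongest result known to us is due to Behrndt, Holzmann, Siegl and Weber [7]. On the axis it requires a finite second moment and $\int V\ne0$, and a narrow region of couplings lies between its conditions for existence and for absence.

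We improve the theorem of [4] in two respects, and both improvements are best possible. First, the interval is replaced by a weight $w$, and we find the necessary and sufficient condition on $w$ for the theorem to hold. It is Simon's second moment for general operators and Klaus's first moment for potentials and differential operators, with a scale of exact conditions in between. In particular, the one-dimensional result of [7] holds with one moment (and a weaker remainder), without the assumption $\int V\neq0$, and with an exact criterion. Secondly, all other eigenvalues satisfy $|\lambda|\ge(\pi^2+o(1))(\e\int w)^{-2}$. For symmetric perturbations $\pi^2$ is replaced by $4\pi^2$. Neither constant can be increased. The theorems of [4], [5] give no rate.

The method is as follows. As in [1], [4], the problem is reduced to one scalar equation for $k=\sqrt{-\lambda}$. We split off the singular part of the free resolvent by a smoothed version of the decomposition used in [2], [3]. The scalar equation then satisfies a Lipschitz estimate up to the imaginary axis, and this replaces analytic continuation. Without the moment condition, the derivative in this equation can be changed by a large amount through a small change of the perturbation. This lets us create eigenvalues one after another. Complex potentials with infinitely many eigenvalues go back to Pavlov [8], and an inductive construction was used by B\"ogli [9]. What is new in our example is that one potential, lying under a prescribed weight, serves a sequence of couplings tending to zero.

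Section 2 contains the statements. Section 3 proves the main theorem, Section 4 proves its sharpness, and Section 5 gives examples.

\sect{2.~Formulation of the main results}

We write $\av g=\int_\R g\,dx$ and $\rho(x)=\sqrt{1+x^2}$. The norm in $L_2(\R)$ is $\|\cdot\|$, and $\chi_A$ is the indicator of a set $A$. Fix an order $j\in\{0,1,2\}$ and a weight
$$
w\ge0,\qquad 0<\ell:=\av w<\infty .
$$
If $j=2$, we also assume that $w$ is bounded. For real $\sigma$ put
$$
\|u\|_{X_\sigma}^2=\sum_{n=0}^j\int_\R|u^{(n)}|^2\rho^{2\sigma}w\,dx,\qquad
\|f\|_{Y_\sigma}^2=\int_{\{w>0\}}|f|^2\rho^{2\sigma}\,\frac{dx}{w}.
$$
The space $X_\sigma$ consists of the $u\in W^2_{1,loc}(\R)$ with finite seminorm. The Hilbert space $Y_\sigma$ consists of the $f$ that vanish where $w=0$ and have finite norm. Clearly $|\av{uf}|\le\|u\|_{X_\sigma}\|f\|_{Y_{-\sigma}}$ and $Y_0\subset L_1(\R)$.

For $0\le s\le1$, let $\cP^j_s(w)$ be the class of linear operators $\cL:X_{-s}\to Y_{-s}$ such that
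$$
\|\cL u\|_{Y_\sigma}\le\|u\|_{X_\sigma}\qquad\text{for }u\in X_\sigma,\quad\sigma=-s,0,s.\eqno(2.1)
$$
The parameter $s$ measures how close $\cL$ is to a local operator. For $s=0$ nothing is required beyond boundedness. A differential operator $\sum_{n\le j}a_n\,d^n/dx^n$ with $\sum|a_n|^2\le w^2$ belongs to $\cP_s^j(w)$ for every $s$. Up to a normalization, the setting of [4] is $w=\chi_Q$ for a bounded interval $Q$, with $j=2$ and $s=0$. Following [4], we call $\cL$ {\it real} if $\av{\overline u\,\cL u}\in\R$ for all $u\in X_0$.

Let $\mathcal D=\{u\in L_2(\R):u''\in L_2(\R)+Y_0\}$. If $u\in\mathcal D$, then $u=\frac12e^{-|\cdot|}*(u-u'')$, so $u$ and $u'$ are continuous and vanish at infinity. Hence $\mathcal D\subset X_0$. For $\e>0$ and $\cL_\e\in\cP_s^j(w)$, depending on $\e$ arbitrarily, define
$$
H_\e u=-u''-\e\cL_\e u
$$
on those $u\in\mathcal D$ for which the right side lies in $L_2(\R)$. For bounded $w$ this domain is $W_2^2(\R)$. For a potential it is the usual domain of the form sum.

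Our condition on the weight is
$$
\av{(\rho^{2s}+\rho^{2-2s})w}<\infty.\eqno(2.2)
$$
For $s\le1/2$ it simply says that $\av{\rho^{2-2s}w}<\infty$. The values $s>1/2$ are included only because they improve the remainder below, which is expressed through
$$
\omega(r)=\av{\min(1,r\rho)^2\rho^{2-2s}w}^{1/2}.
$$
Under (2.2), $\omega(r)\to0$ as $r\to0$. If $\av{\rho^{4-2s}w}<\infty$, then $\omega(r)=O(r)$.

Let $\Omega=\{k:\re k\ge0,\ |k|\le1\}$. For $k\in\Omega$ and $f\in L_1(\R)$ put
$$
e_k=e^{-k\rho},\qquad
(G(k)f)(x)=\frac12\int_\R\bigg(\int_{|x-y|}^{\rho(x)+\rho(y)}e^{-kt}\,dt\bigg)f(y)\,dy,
$$
$$
S_\e(k)=(I-\e\cL_\e G(k))^{-1},\qquad \Phi_\e(k)=\av{e_k\,S_\e(k)\cL_\e e_k}.
$$
On the left half of the unit disc we set
$$
\Phi_\e(k)=\Phi_\e(i\im k)-d_\e\re k,\qquad d_\e=\av{\rho\,\cL_\e[1]}+\av{\cL_\e[\rho]}.
$$
In Sections 2 and 3, $\e_0$, $C$ and the constants in $O(\cdot)$ depend only on $w,s,j$.

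\medskip
{\bf Lemma 2.1.} {\it Assume (2.2). For $\e<\e_0$ the function $\Phi_\e$ is well defined, and the equation
$$
2k=\e\Phi_\e(k)\eqno(2.3)
$$
has exactly one solution $k_\e$ in the disc $|k|\le1$. Moreover,
$$
k_\e=\frac\e2\,m_\e^{(1)}+\frac{\e^2}4\,m_\e^{(2)}+O(\e^2\omega(\e)),\eqno(2.4)
$$
$$
m_\e^{(1)}=\av{\cL_\e[1]},\qquad
m_\e^{(2)}=-\Big\langle\cL_\e\Big[\int_\R|\cdot-y|\,\cL_\e[1](y)\,dy\Big]\Big\rangle .
$$}

The main result is the following. Eigenvalues embedded in $[0,\infty)$ are counted throughout.

\medskip
{\bf Theorem 2.1.} {\it Assume (2.2). There is a function $t(\e)$, depending only on $w$ and $j$, with
$$
t(\e)=\infty\quad\text{if }j\le1,\qquad
t(\e)=\frac{\pi^2+o(1)}{\e^2\ell^2}\quad\text{if }j=2,
$$
such that the following holds for all $\e<\e_0$ and all $\cL_\e\in\cP_s^j(w)$.

1) If $\re k_\e\le0$, then $H_\e$ has no eigenvalues in the disc $|\lambda|<t(\e)$.

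2) If $\re k_\e>0$, then $\lambda_\e=-k_\e^2$ is the only eigenvalue in this disc. It is algebraically simple, and its eigenfunction is
$$
\phi_\e=e_{k_\e}+\e G(k_\e)S_\e(k_\e)\cL_\e e_{k_\e},\qquad
\sup_\R|\phi_\e-e_{k_\e}|\le C\e.\eqno(2.5)
$$

3) All other points of the disc outside $[0,\infty)$ belong to the resolvent set. If $\cL_\e$ is real, the eigenvalues outside the disc lie in $[4t(\e),\infty)$.}

\medskip
{\bf Remark 2.1.} If $\cL_\e[1]=0$, then $k_\e=0$ and no eigenvalue emerges. The coefficient $1/4$ in (2.4) agrees with [1], [7]; the preprint of [4] has $1/2$ in its place.

\medskip
The moment condition cannot be weakened for any weight.

\medskip
{\bf Theorem 2.2.} {\it 1) Let $0\le s\le1/2$ and $\av{\rho^{2-2s}w}=\infty$. There is a rank one operator $\cL\in\cP^0_s(w)$ with $\cL[1]=0$ such that, for every $\e>0$, the operator $-d^2/dx^2-\e\cL$ has infinitely many negative eigenvalues accumulating at zero.

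2) Let $\av{\rho w}=\infty$. There are a complex function $V$ with $|V|\le w$ and $\av V\ne0$, and positive numbers $\e_m\to0$, with the following property. For every $m$, the operator $-d^2/dx^2-\e_mV$ has infinitely many eigenvalues accumulating at $\e_m^2|\av V|^2/4$.}

\medskip
Theorems 2.1 and 2.2 together give

\medskip
{\bf Corollary 2.1.} {\it For $0\le s\le1/2$ the following are equivalent:

a) $\av{\rho^{2-2s}w}<\infty$;

b) there is $\e_0>0$ such that $-d^2/dx^2-\e\cL$ has at most one eigenvalue in the unit disc for all $\e<\e_0$ and all $\cL\in\cP_s^j(w)$;

c) for each fixed $\cL\in\cP_s^j(w)$ the number of these eigenvalues is finite for all sufficiently small $\e$.

For $s=1/2$ the equivalence persists if only potentials $|V|\le w$ are admitted in b) and c).}

\medskip
The size of the disc is also sharp.

\medskip
{\bf Theorem 2.3.} {\it Let $j=2$, $\delta>0$, and let $\e$ be sufficiently small.

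1) For every bounded weight $w$ there is a function $|a_\e|\le w$ such that $H_\e$ with $\cL_\e=a_\e\,d^2/dx^2$ has an eigenvalue of modulus $(1+\delta)^2\pi^2(\e\ell)^{-2}$.

2) If $w=\chi_Q$ for a bounded interval $Q$, there is a real $\cL_\e\in\cP_0^2(w)$ such that $4(1+\delta)^2\pi^2(\e\ell)^{-2}$ is an eigenvalue of $H_\e$.}

\sect{3.~Proof of Theorem 2.1}

We omit the index $\e$ in $\cL$, $S$, $\Phi$, $d$, $m^{(1)}$ and $m^{(2)}$.

\medskip
{\bf Lemma 3.1.} {\it Assume (2.2). For $k,k'\in\Omega$ and $\sigma=-s,0,s$,
$$
\|e_k\|_{X_\sigma}+\|G(k)\|_{Y_\sigma\to X_\sigma}\le C,\qquad
\sup_\R|G(k)f|\le C\|f\|_{Y_s},\eqno(3.1)
$$
$$
\|e_{k'}-e_k\|_{X_{-s}}+\|G(k')-G(k)\|_{Y_s\to X_{-s}}\le C|k'-k|,\eqno(3.2)
$$
$$
\|e_k-1+k\rho\|_{X_{-s}}+\|e_k-1\|^2_{X_0}\le C|k|\,\omega(|k|).\eqno(3.3)
$$}

{\bf Proof.} For $n,m\le2$ we have $|\partial_k^m\partial_x^ne_k|\le C\rho^m$. This gives the bounds for $e_k$ in (3.1) and (3.2). With $\theta=\min(1,|k|\rho)$, it also gives
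$$
|\partial_x^n(e_k-1)|\le C\theta,\qquad|\partial_x^n(e_k-1+k\rho)|\le C|k|\rho\,\theta .
$$
Now (3.3) follows, because $\av{\theta^2w}\le|k|\av{\theta\rho w}\le|k|\,\omega(|k|)\av{\rho^{2s}w}^{1/2}$.

Put $p_1=|x-y|$, $p_2=\rho(x)+\rho(y)$ and $\mu=\min(\rho(x),\rho(y))$. Since $\rho\ge|x|$ and $|\rho'|\le1$,
$$
0\le p_2-p_1\le2\mu,\qquad p_2\le p_2\mu\le2\rho(x)\rho(y).
$$
The functions $G(k)f$, $(G(k)f)'$ and $(G(k)f)''+f$ are obtained from $f$ by means of the kernels
$$
g_0=\frac12\int_{p_1}^{p_2}e^{-kt}dt,\qquad
g_1=\frac12\big(\rho'(x)e^{-kp_2}-\operatorname{sgn}(x-y)e^{-kp_1}\big),
$$
$$
g_2=\frac12\big((\rho''(x)-k\rho'(x)^2)e^{-kp_2}+ke^{-kp_1}\big).
$$
Therefore $|g_n|\le C\mu$ and $|\partial_kg_n|\le C\rho(x)\rho(y)$ on $\Omega$.

By the Cauchy--Schwarz inequality, a kernel bounded by $\rho(x)^a\rho(y)^b$ acts from $Y_\sigma$ to $L_2(\rho^{2\sigma'}w\,dx)$ with norm at most
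$$
\av{\rho^{2a+2\sigma'}w}^{1/2}\av{\rho^{2b-2\sigma}w}^{1/2}.
$$
For $g_n$ and $\sigma=\sigma'=-s,0,s$, take $(a,b)=(1,0),(\frac12,\frac12),(0,1)$ respectively. For $\partial_kg_n$ take $a=b=1$, $\sigma=s$, $\sigma'=-s$. All the resulting moments are finite by (2.2).

The term $-f$ in the second derivative matters only for $j=2$. It does not depend on $k$, and its norm in $L_2(\rho^{2\sigma}w\,dx)$ is at most $\|w\|_\infty\|f\|_{Y_\sigma}$. Finally, $|G(k)f|\le\av{\rho|f|}\le C\|f\|_{Y_s}$. \hfill$\square$

\medskip
{\bf Proof of Lemma 2.1.} By (2.1) and (3.1), the Neumann series for $S(k)$ converges in each of the spaces $Y_s\subset Y_0\subset Y_{-s}$, and $S(k)=I+O(\e)$ in each of them. In particular $|\Phi|\le C$ on $\Omega$. For $k,k'\in\Omega$,
\begin{align*}
\Phi(k')-\Phi(k)={}&\av{(e_{k'}-e_k)\,S(k')\cL e_{k'}}+\av{e_k\,S(k)\cL(e_{k'}-e_k)}\\
&+\e\av{e_k\,S(k)\cL\,(G(k')-G(k))\,S(k')\cL e_{k'}}.\tag{3.4}
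\end{align*}
Here $e_k$ is bounded in $X_s$, $S(k')\cL e_{k'}$ is bounded in $Y_s$, and $S(k)\cL$ is bounded from $X_{-s}$ to $Y_{-s}$. So (3.2) gives $|\Phi(k')-\Phi(k)|\le C|k'-k|$.

Since $1\in X_s$ and $\rho\in X_{-s}$, we have $|d|\le C$. Thus the extended function is bounded and Lipschitz in the whole unit disc, uniformly in $\e$. For small $\e$, the map $\e\Phi/2$ sends the disc into itself with Lipschitz constant at most $1/2$. It has a unique fixed point $k_\e=O(\e)$, and
$$
|2k-\e\Phi(k)|\ge|k-k_\e|,\qquad|k|\le1.\eqno(3.5)
$$

Apply (3.4) to the points $0$ and $k\in\Omega$, and use (3.3):
\begin{align*}
\Phi(k)-\Phi(0)&=\av{(e_k-1)\cL[1]}+\av{\cL(e_k-1)}+\av{(e_k-1)\cL(e_k-1)}+O(\e|k|)\\
&=-kd+O\big(|k|\omega(|k|)+\e|k|\big).
\end{align*}
By the choice of the extension, the last formula holds in the whole disc. Next,
$$
2G(0)\cL[1]=m^{(1)}\rho+\av{\rho\,\cL[1]}-\int_\R|\cdot-y|\,\cL[1](y)\,dy .
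$$
So the last integral belongs to $X_{-s}$, the number $m^{(2)}$ is well defined, and
$$
\Phi(0)=m^{(1)}+\frac\e2\big(m^{(1)}d+m^{(2)}\big)+O(\e^2).
$$
Equation (2.3) first gives $k_\e=\e m^{(1)}/2+O(\e^2)$. When this is substituted back, the terms containing $d$ cancel. Since $\omega(C\e)\le C\omega(\e)$ for $C\ge1$, and $\omega(\e)\ge\e\ell^{1/2}$, we obtain (2.4). \hfill$\square$

\medskip
For $\re k\ge0$, $k\ne0$, let
$$
(R(k)f)(x)=\frac1{2k}\int_\R e^{-k|x-y|}f(y)\,dy .
$$
For $k\in\Omega\setminus\{0\}$ the definition of $G(k)$ means that
$$
R(k)f=G(k)f+\frac{\av{e_kf}}{2k}\,e_k.\eqno(3.6)
$$
The next lemma is a form of the Birman--Schwinger principle. It does not use (2.2).

\medskip
{\bf Lemma 3.2.} {\it 1) Let $\re k>0$. Then $R(k)$ maps the kernel of $I-\e\cL R(k)$ in $Y_0$ bijectively onto the kernel of $H_\e+k^2$. If $I-\e\cL R(k)$ is boundedly invertible in $Y_0$, then $-k^2$ is in the resolvent set and
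$$
(H_\e+k^2)^{-1}=R(k)+\e R(k)(I-\e\cL R(k))^{-1}\cL R(k).\eqno(3.7)
$$

2) Let $\re k=0$, $H_\e u=-k^2u$ and $f=\e\cL u$. Then $\av{e^{\pm kx}f}=0$. If $k\ne0$, then $u=R(k)f$. If $k=0$, then $u-G(0)f$ is constant.}

\medskip
{\bf Proof.} For $\re k>0$, $R(k)$ is a bijection of $L_2+Y_0$ onto $\mathcal D$, inverse to $-d^2/dx^2+k^2$. It is bounded from each of $L_2$, $Y_0$ to each of $L_2$, $X_0$. So for $h\in L_2$ the equation $(H_\e+k^2)u=h$ is equivalent to
$$
u=R(k)(h+f),\qquad f\in Y_0,\qquad(I-\e\cL R(k))f=\e\cL R(k)h .
$$
This proves 1).

In 2), $-u''+k^2u=f\in L_1$, and $u,u'$ vanish at infinity. Integrating by parts against the bounded functions $e^{\pm ky}$ and $e^{-k|x-y|}$ gives $\av{e^{\pm kx}f}=0$ and, for $k\neq0$, $u=R(k)f$. For $k=0$, the formula for $g_1$ and $\av f=0$ give $(G(0)f)'=-\int_{-\infty}^xf=u'$. \hfill$\square$

\medskip
{\bf Theorem 3.1.} {\it Statements 1), 2) and the first part of 3) in Theorem 2.1 hold in the disc $|\lambda|\le1$.}

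\medskip
{\bf Proof.} Let $\lambda=-k^2$ with $k\in\Omega$. Suppose first that $\re k>0$. By (3.6),
$$
S(k)(I-\e\cL R(k))f=f-\frac{\e\av{e_kf}}{2k}\,S(k)\cL e_k.\eqno(3.8)
$$
For $k\ne k_\e$ it follows that
$$
(I-\e\cL R(k))^{-1}f=S(k)f+\frac{\e\av{e_kS(k)f}}{2k-\e\Phi(k)}\,S(k)\cL e_k,\eqno(3.9)
$$
so $\lambda$ is in the resolvent set.

For $k=k_\e$, the kernel of (3.8) is spanned by $f_\e=\e S(k_\e)\cL e_{k_\e}$. This function is nonzero because $\av{e_{k_\e}f_\e}=2k_\e$. So the eigenspace is spanned by $R(k_\e)f_\e$, and (3.6), (3.1) give (2.5). By (3.5), (3.7) and (3.9), for fixed $\e$ the norm of the resolvent grows no faster than $|\lambda-\lambda_\e|^{-1}$ near $\lambda_\e$. The pole is therefore of first order, and $\lambda_\e$ is algebraically simple.

Now let $\re k=0$, $H_\e u=-k^2u$ and $f=\e\cL u$. By Lemma 3.2 and (3.6), $u=G(k)f+ce_k$ with a constant $c$; this includes the case $k=0$. Applying $\e\cL$ gives $f=c\e S(k)\cL e_k$. Hence $f\in Y_s$ and $\|f\|_{Y_s}\le C\e|c|$. Since $|e_k|=1$, (3.1) yields $|u|\ge(1-C\e)|c|$ on the whole axis. As $u\in L_2$, we get $c=0$, and so $f=0$ and $u=0$. \hfill$\square$

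\medskip
We turn to large $k$. Let $K(k)$ be the operator in $L_2(\R)$ with kernel $w(x)^{1/2}e^{-k|x-y|}w(y)^{1/2}$. It is continuous in the Hilbert--Schmidt norm for $\re k\ge0$, and $\|K(k)\|\le\ell$.

\medskip
{\bf Lemma 3.3.} {\it 1) For each $\nu\ge0$, the norm $\|K(\nu+i\tau)\|$ has a positive limit as $|\tau|\to\infty$. For $\nu=0$ this limit is $2\ell/\pi$.

2) $\limsup\|K(k)\|=2\ell/\pi$ as $|k|\to\infty$ in the half-plane $\re k\ge0$.

3) The norm of $K(i\tau)$ on the subspace $\{\varphi:\av{e^{\pm i\tau x}w^{1/2}\varphi}=0\}$ is at most $\ell/\pi+o(1)$ as $|\tau|\to\infty$.}

\medskip
{\bf Proof.} Let $U_\tau$ be multiplication by $e^{i\tau x}$. We claim that for compact operators $A_1,A_2$,
$$
\|U_{-\tau}A_1U_\tau+U_\tau A_2U_{-\tau}\|\to\max(\|A_1\|,\|A_2\|),\qquad|\tau|\to\infty.\eqno(3.10)
$$
Denote the two summands by $T_1,T_2$. Since $U_{2\tau}\to0$ weakly, the norms $\|T_1^*T_2\|=\|A_1^*U_{2\tau}A_2\|$ and $\|T_1T_2^*\|=\|A_1U_{2\tau}A_2^*\|$ tend to zero. The first fact gives $\|T_1+T_2\|^2=\|T_1^*T_1+T_2^*T_2\|+o(1)$. The norm on the right equals the norm of the block matrix $(T_aT_b^*)_{a,b=1,2}$. By the second fact this matrix is diagonal up to $o(1)$. This proves (3.10).

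Let $J_\nu$ have the kernel $w(x)^{1/2}e^{-\nu(x-y)}w(y)^{1/2}$ for $y<x$, and zero otherwise. Then
$$
K(\nu+i\tau)=U_{-\tau}J_\nu U_\tau+U_\tau J_\nu^*U_{-\tau},\qquad0<\|J_\nu\|\le\|J_0\|.
$$
The map $h\mapsto w(x)^{1/2}h(\int_{-\infty}^xw)$ is unitary from $L_2(0,\ell)$ onto $L_2(\{w>0\})$. It turns $J_0$ into the Volterra operator $h\mapsto\int_0^\xi h$. The lowest eigenvalue of $-d^2/d\xi^2$ on $(0,\ell)$ is $(\pi/2\ell)^2$ with Dirichlet--Neumann conditions and $(\pi/\ell)^2$ with Dirichlet conditions. Hence
$$
\|J_0\|=2\ell/\pi,\qquad\|J_0P\|=\ell/\pi,\qquad J_0^*P=-J_0P,
$$
where $P$ projects onto the orthogonal complement of $w^{1/2}$. Now (3.10) gives 1).

For 2), pass to a sequence along which $\re k\to\nu\in[0,\infty]$. Then $J_{\re k}\to J_\nu$ in norm, with $J_\infty=0$. If $\nu<\infty$, then $|\im k|\to\infty$ and (3.10) applies.

On the subspace in 3) we have $U_{\pm\tau}\varphi=PU_{\pm\tau}\varphi$. It remains to apply (3.10) with $A_1=J_0P$ and $A_2=J_0^*P$. \hfill$\square$

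\medskip
{\bf Completion of the proof of Theorem 2.1.} Let $|k|\ge1$ and $\re k\ge0$. By Lemma 3.2, if $-k^2$ is an eigenvalue, then some nonzero $f\in Y_0$ satisfies $f=\e\cL R(k)f$, and therefore
$$
\|f\|_{Y_0}\le\e\|R(k)f\|_{X_0}.\eqno(3.11)
$$
If $\re k>0$ and $\e\|R(k)\|_{Y_0\to X_0}<1$, then $-k^2$ is in the resolvent set.

Write $f=w^{1/2}\varphi$ with $\|\varphi\|=\|f\|_{Y_0}$, and let $u=R(k)f$. Then $|u|,|u'|\le\frac12\ell^{1/2}\|\varphi\|$. For $j\le1$ this gives $\|R(k)\|_{Y_0\to X_0}\le\ell$. Together with Theorem 3.1, this finishes the proof for $j\le1$.

For $j=2$ we also use
$$
w^{1/2}u''=\frac k2K(k)\varphi-w\varphi.\eqno(3.12)
$$
By Lemma 3.3, for every $\delta>0$ there is $C_\delta>0$ such that
$$
\|R(k)f\|_{X_0}\le\Big((1+\delta)\frac{\ell|k|}\pi+C_\delta\Big)\|f\|_{Y_0},\eqno(3.13)
$$
and such that $\pi$ can be replaced here by $2\pi$ when $\re k=0$ and $\av{e^{\pm kx}f}=0$. Define
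$$
t(\e)^{1/2}=\sup_{\delta>0}\frac{\pi(1-\e C_\delta)}{(1+\delta)\e\ell}=\frac{\pi+o(1)}{\e\ell}.
$$
Then $\e\|R(k)\|_{Y_0\to X_0}<1$ for $1\le|k|^2<t(\e)$. This proves all the statements about the disc.

Finally, let $\cL$ be real. The identity $\lambda\|u\|^2=\|u'\|^2-\e\av{\overline u\,\cL u}$ for an eigenfunction $u$ shows that all eigenvalues are real. For real $k\ge1$, Young's inequality gives $\|K(k)\|\le2\|w\|_\infty/k$. So $\|R(k)\|_{Y_0\to X_0}\le C$, and (3.11) is impossible for small $\e$. For imaginary $k$, Lemma 3.2 allows us to use (3.13) with $2\pi$. Then (3.11) forces $|k|^2\ge4t(\e)$. \hfill$\square$

\sect{4.~Proof of Theorems 2.2 and 2.3}

{\bf Proof of Theorem 2.2, part 1).} Let $\mathcal H$ be the real Hilbert space $L_2(\rho^{-2s}w\,dx)$. Let $\mathcal H_0$ be the orthogonal complement of the constants, and $P_0$ the projection onto it. Choose $a$ and $c>0$ so that $f=cw\chi_{(-a,a)}$ has $\av f=1$. For $k>0$ put
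$$
v_k=R(k)f-\frac1{2k}=-\int_\R\frac{1-e^{-k|\cdot-y|}}{2k}f(y)\,dy .
$$
This function depends continuously on $k$ in $\mathcal H$. As $k\downarrow0$, $|v_k|$ increases to $\frac12\int|\cdot-y|f(y)dy$. The limit is locally bounded and, by the hypothesis, is not in $\mathcal H$. Hence $\|v_k\|_{\mathcal H}\to\infty$.

The family $P_0v_k=v_k-c_k$, $0<k\le1$, is also unbounded. Otherwise restriction to $(-a,a)$ would show that the constants $c_k$ are bounded, and then $v_k$ would be bounded in $\mathcal H$.

Consider the closed sets
$$
F_n^\pm=\{h\in\mathcal H_0:\ \pm(v_k,h)_{\mathcal H}\le n\text{ for all }0<k\le1\}.
$$
Suppose one of them contains a ball. Compactly supported functions are dense in $\mathcal H_0$, so it contains a ball of some radius $r>0$ with a compactly supported centre $h_0$. Then $r\|P_0v_k\|_{\mathcal H}\le n+|(v_k,h_0)_{\mathcal H}|$. The right side is bounded in $k$, which is a contradiction.

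By Baire's theorem, some $h\in\mathcal H_0$ lies in none of these sets. The continuous function $k\mapsto(v_k,h)_{\mathcal H}$ is then unbounded above and below as $k\downarrow0$. So it takes every real value along a sequence tending to zero. Normalize $h$ by $\|h\|_{\mathcal H}\|f\|_{Y_s}=1$ and set
$$
\cL u=\av{uh\rho^{-2s}w}\,f .
$$
Then $\|\cL u\|_{Y_s}\le\|u\|_{X_{-s}}$, which implies (2.1). Also $\cL[1]=0$ and $\cL R(k)f=(v_k,h)_{\mathcal H}f$. By Lemma 3.2, every solution of $(v_k,h)_{\mathcal H}=1/\e$ gives an eigenvalue $-k^2$. \hfill$\square$

\medskip
For part 2) we may assume, after a reflection, that $\int_0^\infty xw\,dx=\infty$. We first recall the standard construction of the Jost function. Let $q\in L_1(\R)$, $\re k\ge0$, $k\ne0$, and $D_k(x)=\int_0^xe^{-2k\xi}d\xi$. Let $y$ be the bounded solution of
$$
y(x)=1-\int_{-\infty}^xD_k(x-\xi)q(\xi)y(\xi)\,d\xi .
$$
Then $e^{kx}y$ is the left Jost solution of $-\psi''-q\psi=-k^2\psi$. The Wronskian of the two Jost solutions is $\Delta(k,q)=2k-\av{qy}$. Its zeros with $\re k>0$ give eigenvalues $-k^2$ of $-d^2/dx^2-q$. Iteration yields
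$$
\Delta(k,q)=2k+\sum_{n\ge1}(-1)^n\!\!\int\limits_{x_1<\dots<x_n}\prod_{l=1}^{n-1}D_k(x_{l+1}-x_l)\prod_{l=1}^nq(x_l)\,dx_1\dots dx_n.\eqno(4.1)
$$
Since $|D_k(x)|\le1/|k|$ for $x\ge0$, the $n$-th term is at most $|k|^{1-n}\av{|q|}^n/n!$ in modulus. Thus $\Delta$ is entire in $q\in L_1$, and jointly holomorphic for $\re k>0$. Also $\Delta(k,q)\sim2k$ as $k\to+\infty$. For $q$ supported in a fixed bounded interval, $\Delta$ is jointly entire in $(k,q)$.

We need two more facts for compactly supported $q$. First, $\partial_kD_k(x)=(xe^{-2kx}-D_k(x))/k$. So termwise differentiation of (4.1) gives, for $\re k\ge0$, $k\ne0$,
$$
|\partial_k\Delta(k,q)|\le C(1+\av{\rho|q|}),\eqno(4.2)
$$
where $C$ depends only on $k$ and on an upper bound for $\av{|q|}$.

Secondly, to the right of $\operatorname{supp}q$ we have
$$
y=\frac{\Delta(k,q)}{2k}+b(k,q)e^{-2kx},
$$
where $b$ is holomorphic in $k\ne0$. If $\Delta(k,q)=0$, then $b(k,q)\neq0$, since the Jost solution is nontrivial. Let $U\in L_1$ be compactly supported to the right of $\operatorname{supp}q$. Adding $zU$ to $q$ does not change $y$ on $\operatorname{supp}q$. Hence, for all $k\ne0$,
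$$
\frac d{dz}\Delta(k,q+zU)\Big|_{z=0}=-\av{Uy}=-\frac{\Delta(k,q)}{2k}\av U-b(k,q)\av{Ue^{-2kx}}.\eqno(4.3)
$$

Let $E$ be the Banach space of complex functions with $|V|\le Cw$ almost everywhere, the norm being the least such $C$. Let $E_c$ be its subspace of compactly supported functions. Fix $V_0\in E_c$ with $\|V_0\|_E\le1/2$ and $\av{V_0}=2i\gamma$, where $\gamma>0$. For a finite set $\mathcal E\subset(0,\infty)$ put
$$
\mathcal M(\mathcal E)=\{V\in E_c:\ \av V=2i\gamma,\ \ \Delta(i\gamma\e,\e V)=0\text{ for all }\e\in\mathcal E\}.
$$
Thus, at each coupling in $\mathcal E$, the Jost function has a zero on the imaginary axis. The next lemma lets us add a new coupling, or split an eigenvalue off such a zero, while keeping all these zeros.

\medskip
{\bf Lemma 4.1.} {\it Let $V\in\mathcal M(\mathcal E)$ and $\eta>0$.

a) For every sufficiently small $\nu>0$ there is $\widetilde V\in\mathcal M(\mathcal E\cup\{\nu\})$ with $\|\widetilde V-V\|_E<\eta$.

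b) Let $\e\in\mathcal E$. For every sufficiently small $\nu>0$ there is $\widetilde V\in\mathcal M(\mathcal E)$ with $\|\widetilde V-V\|_E<\eta$ and $\Delta(i\gamma\e+\nu,\e\widetilde V)=0$.}

\medskip
{\bf Proof.} Write the equations defining $\mathcal M(\mathcal E)$ as $\Psi=0$, where $\Psi:E\to\mathbb C^{1+|\mathcal E|}$ is holomorphic. Let $\operatorname{supp}V\subset(-a,a)$, and let $U\in E_c$ be supported in $[a,\infty)$. By (4.3), the components of $\Psi'(V)U$ are $\av U$ and nonzero multiples of $\av{Ue^{-2i\gamma\e'x}}$, $\e'\in\mathcal E$. These functionals are linearly independent, because a nontrivial combination of distinct exponentials cannot vanish on a set of positive measure.

Hence $\Psi'(V)$ is bijective on some finite-dimensional subspace $Z\subset E_c$. The implicit function theorem gives $r>0$ and a holomorphic map $\Gamma$ from the ball $\|U\|_E<r$ to $Z$ such that
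$$
\Psi(V+U+\Gamma(U))=0,\qquad\|\Gamma(U)\|_E\le C\|U\|_E .
$$

Put $k_0=0$ in case a) and $k_0=i\gamma\e$ in case b). For large $N$ and $|z|<r$ let
$$
U_N=e^{2k_0x}w\chi_{(a,N)},\qquad M_N=\int_a^Nxw\,dx,\qquad V_{N,z}=V+zU_N+\Gamma(zU_N).
$$
Then $V_{N,z}\in\mathcal M(\mathcal E)$ and $M_N\to\infty$. With constants independent of $N$,
$$
\|V_{N,z}-V\|_E\le C|z|,\qquad\av{|V_{N,z}|}\le C,\qquad\av{\rho|V_{N,z}|}\le CM_N .
$$
Define a holomorphic function of $z$ by
$$
h_N(z)=\begin{cases}
\frac12\iint|x-\xi|\,V_{N,z}(x)V_{N,z}(\xi)\,dx\,d\xi&\text{in case a)},\\[3pt]
\partial_k\Delta(k_0,\e V_{N,z})&\text{in case b)}.
\end{cases}
$$
The value $h_N(0)$ does not depend on $N$. Moreover $|h_N|\le CM_N$; in case b) this is (4.2).

We compute $h_N'(0)$. The vector $\Gamma'(0)U_N$ stays bounded in the fixed finite-dimensional space $Z$, so it contributes $O(1)$. In case a), the contribution of $U_N$ is
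$$
\int_a^Nw(x)\int_\R(x-\xi)V(\xi)\,d\xi\,dx=2i\gamma M_N+O(1).
$$
In case b), differentiating (4.3) in $k$ at $k_0$ shows that it is $2\e\,b(k_0,\e V)M_N+O(1)$. In both cases Cauchy's estimates give
$$
M_N^{-1}h_N(z)=cz+O(|z|^2)+O(M_N^{-1}),\qquad|z|\le r/2,
$$
with $c\ne0$, uniformly in $N$.

Fix a small $r_1>0$, and then a large $N$. By Rouch\'e's theorem, $h_N$ has a zero in $|z|<r_1$ and none on $|z|=r_1$. We may also assume that $\|V_{N,z}-V\|_E<\eta$ in this disc. Now consider
$$
F_\nu(z)=\begin{cases}
\nu^{-2}\Delta(i\gamma\nu,\nu V_{N,z})&\text{in case a)},\\[3pt]
\nu^{-1}\Delta(k_0+\nu,\e V_{N,z})&\text{in case b)}.
\end{cases}
$$
As $\nu\to0$, $F_\nu\to h_N$ uniformly for $|z|\le r_1$. In case a) this follows from (4.1): the supports lie in a fixed interval, and the terms of order $\nu$ cancel because $\av{V_{N,z}}=2i\gamma$. In case b) it follows from $\Delta(k_0,\e V_{N,z})=0$. So for all small $\nu$ the function $F_\nu$ has a zero $z$ with $|z|<r_1$, and we take $\widetilde V=V_{N,z}$. \hfill$\square$

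\medskip
{\bf Proof of Theorem 2.2, part 2).} Start from $V_0\in\mathcal M(\emptyset)$. At stage $n=1,2,\dots$, use Lemma 4.1 a) to add a new coupling $\e_n<1/n$. Then use Lemma 4.1 b) successively for $\e_1,\dots,\e_n$, each time with $\nu<1/n$.

Each application of b) gives a potential $\widetilde V$ and a zero $i\gamma\e_m+\nu$ of $\Delta(\cdot,\e_m\widetilde V)$. This zero is isolated. By Rouch\'e's theorem there is $\eta'>0$ such that, whenever $\|V-\widetilde V\|_E\le\eta'$, the function $\Delta(\cdot,\e_mV)$ has a zero within $\nu/2$ of it.

In the $l$-th application of the lemma, $l=1,2,\dots$, take $\eta$ to be $2^{-l}$ times the minimum of $1/2$ and all numbers $\eta'$ obtained so far. The potentials then converge in $E$ to some $V$ with $\|V\|_E\le1$ and $\av V=2i\gamma$, and $V$ satisfies all the inequalities $\|V-\widetilde V\|_E\le\eta'$.

Consequently, for all $n\ge m$, the function $\Delta(\cdot,\e_mV)$ has a zero with $\re k>0$ and $|k-i\gamma\e_m|<2/n$. For each $m$ this gives infinitely many eigenvalues accumulating at $\gamma^2\e_m^2$. \hfill$\square$

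\medskip
The next lemma builds a complex coefficient from an extremal vector of $K(k)$. A related use of the Birman--Schwinger norm appears in [10]. The choice of the vector is the classical one from Takagi's factorization of symmetric matrices.

\medskip
{\bf Lemma 4.2.} {\it Let $w$ be bounded, $\re k>0$, and
$$
\e\Big(\frac{|k|}2\|K(k)\|-\|w\|_\infty\Big)\ge1.\eqno(4.4)
$$
Then $-k^2$ is an eigenvalue of $-(1+\e a)\,d^2/dx^2$ for some function $|a|\le w$.}

\medskip
{\bf Proof.} Let $\kappa=\|K(k)\|$ and $Th=\overline{K(k)h}$. The kernel of $K(k)$ is symmetric, so $T^2=K(k)^*K(k)$. By compactness there is $h\ne0$ with $T^2h=\kappa^2h$. Put $\varphi=Th+\kappa h$, or $\varphi=ih$ if this sum vanishes. In either case $\varphi\ne0$ and $K(k)\varphi=\kappa\overline\varphi$. In particular, $\varphi=0$ where $w=0$.

Let $f=w^{1/2}\varphi$ and $u=R(k)f$. Then $u\in W_2^2(\R)$ and $u\ne0$. By (3.12) and (4.4), $\e w|u''|\ge|f|$ almost everywhere. Hence $f=\e au''$ with $|a|\le w$, and $-u''-\e au''=-k^2u$. \hfill$\square$

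\medskip
{\bf Proof of Theorem 2.3.} 1) Let $\tau=(1+\delta)\pi/(\e\ell)$. By Lemma 3.3, the left side of (4.4) at $k=i\tau$ tends to $1+\delta$ as $\e\to0$. By continuity, (4.4) holds at some $k$ with $|k|=\tau$ and $\re k>0$. Now apply Lemma 4.2.

2) Let $\tau=2(1+\delta)\pi/(\e\ell)$. Fix a real $\varphi\in C_0^\infty(Q)$ with $\|\varphi\|=1$ and $\|\varphi'\|<(1+\delta)\pi/\ell$. Put $b=\|\varphi'\|^2$ and
$$
u=e^{i\tau x}\varphi,\qquad v=-\kappa^{-1}e^{i\tau x}(2i\tau\varphi'+\varphi''+b\varphi),
$$
where $\kappa=2\tau\|\varphi'\|+O(1)$ is chosen so that $\|v\|=1$. Then $u,v$ are orthonormal in $L_2$, and $-u''-\tau^2u=bu+\kappa v$. Using the scalar product of $L_2$, define
$$
\e\cL_\e h=b(h,u)u+\kappa(h,u)v+\kappa(h,v)u .
$$
This operator is real, and $H_\e u=\tau^2u$. It remains to check (2.1).

Both $u$ and $v$ have the form $g=e^{i\tau x}\zeta$, with $\zeta\in C_0^\infty(Q)$ bounded in $C^3$ uniformly in $\tau$. Integrate by parts twice, and once more in the terms that do not contain $h''$. This gives
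$$
(h,g)=-\tau^{-2}(h'',g)+O(\tau^{-3})\|h\|_{X_0}.
$$
By Bessel's inequality,
$$
\|\cL_\e h\|_{Y_0}\le\frac{\kappa+b}{\e\tau^2}\big(1+O(\tau^{-1})\big)\|h\|_{X_0}
=\frac{\ell\|\varphi'\|}{(1+\delta)\pi}\big(1+O(\e)\big)\|h\|_{X_0}.
$$
The factor on the right is less than one for small $\e$. \hfill$\square$

\sect{5.~Examples}

{\bf Example 5.1.} Let $\cL_\e:W_2^2(Q)\to L_2(Q)$ have norm at most $C(\cL)$, as in [4]. Apply Theorem 2.1 with $w=\chi_Q$, $s=0$ and the coupling $\e C(\cL)$. Then (2.4) holds with remainder $O(\e^3)$, and every eigenvalue other than $\lambda_\e$ satisfies
$$
|\lambda|\ge\frac{\pi^2+o(1)}{(\e\,C(\cL)\,|Q|)^2}.
$$
For real operators $\pi^2$ becomes $4\pi^2$. By Theorem 2.3 both constants are sharp.

The preprint of [4] also places the distant eigenvalues in the strip $|\im\lambda|<\e C(\cL)$. We have not kept this assertion, because it fails for general second-order perturbations; in [5] a sector appears instead. Indeed, fix $\e$ and take $k=1+i\tau$. By Lemma 3.3, (4.4) holds for all large $\tau$. Lemma 4.2 then gives a perturbation with $C(\cL)=1$ and an eigenvalue with $|\im\lambda|=2\tau$.

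\medskip
{\bf Example 5.2.} Let $V\not\equiv0$ be complex with $\av{\rho|V|}<\infty$, and let $\beta\neq0$ be a small complex number. Take $w=|V|$, $j=0$, $s=1/2$, $\e=|\beta|$ and $\cL_\e=\beta V/|\beta|$. Then $-d^2/dx^2-\beta V$ has at most one eigenvalue in the whole plane. It exists if and only if the root of (2.3),
$$
k=\frac\beta2\av V-\frac{\beta^2}4\iint V(x)|x-y|V(y)\,dx\,dy+o(|\beta|^2),
$$
has positive real part. If $\av{\rho^2|V|}<\infty$, we may take $s=1$, and the remainder becomes $O(|\beta|^3)$. This is the expansion of [7], now without the assumption $\av V\ne0$.

Uniqueness in the whole plane and the criterion also hold for $\cL=V+a_1\,d/dx$ with $\av{\rho(|V|+|a_1|)}<\infty$. Here one takes $j=1$ and $w=|V|+|a_1|$.

\medskip
{\bf Example 5.3.} Let $w=\rho^{-\alpha}$ with $\alpha>1$. Then $\cP_0^2(w)$ consists of the operators of norm at most one from $W_2^2(\R,\rho^{-\alpha}dx)$ to $L_2(\R,\rho^\alpha dx)$. This is the power-weight analogue of the class in [6]. By Corollary 2.1, uniqueness holds for all such operators if and only if $\alpha>3$. It holds for all complex potentials $|V|\le w$ if and only if $\alpha>2$.

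The failure at $\alpha=2$ is a non-self-adjoint effect. For real $|V|\le\rho^{-2}$ and $\e\le1/4$, Hardy's inequality makes the quadratic form nonnegative on functions vanishing at the origin. So there is at most one negative eigenvalue. In contrast, Theorem 2.2 applies even to the smaller weight $\rho^{-2}/\ln(2+\rho)$.

\medskip
{\bf Example 5.4.} Let $0\le s\le1/2$ and
$$
(\cL u)(x)=w(x)^{1/2}\int_\R A(x,y)\,w(y)^{1/2}u(y)\,dy,
$$
where $|A(x,y)|\le g(x-y)$ and $2^{s/2}\av{\rho^sg}\le1$. The inequality $\rho(x)\le\sqrt2\,\rho(y)\rho(x-y)$ and Young's inequality show that $\cL\in\cP_s^0(w)$. So Theorem 2.1 applies, with $t(\e)=\infty$, as soon as $\av{\rho^{2-2s}w}<\infty$. Thus $s$ moments of decay of the kernel away from the diagonal save $2s$ moments of the weight.

\sect{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}

\item {\it B.~Simon.} Ann. Phys. 1976. V.~97. P.~279.

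\item {\it M.~Klaus.} Ann. Phys. 1977. V.~108. P.~288.

\item {\it R.~Blankenbecler, M.L.~Goldberger, B.~Simon.} Ann. Phys. 1977. V.~108. P.~69.

\item {\it R.R.~Gadyl'shin.} Theor. Math. Phys. 2002. V.~132. P.~976; arXiv:math-ph/0202015.

\item {\it D.I.~Borisov, R.R.~Gadyl'shin.} Izv. Math. 2008. V.~72. P.~659; arXiv:math/0609195.

\item {\it D.I.~Borisov, D.A.~Zezyulin, M.~Znojil.} Bifurcations of thresholds in essential spectra of elliptic operators under localized non-Hermitian perturbations. arXiv:2007.02258.

\item {\it J.~Behrndt, M.~Holzmann, P.~Siegl, N.~Weber.} Weak coupling for Schr\"odinger operators with complex potentials. arXiv:2512.01941.

\item {\it B.S.~Pavlov.} Dokl. Akad. Nauk SSSR. 1962. V.~146. P.~1267.

\item {\it S.~B\"ogli.} Commun. Math. Phys. 2017. V.~352. P.~629.

\item {\it S.~B\"ogli, J.-C.~Cuenin.} Commun. Math. Phys. 2023. V.~398. P.~1349.

\end{enumerate}
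\end{document}
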